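# A Short Proof of the Characterization of the Top Cycle via Strategyproofness

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Gibbard–Satterthwaite theorem, a single-valued voting rule that can elect at least three alternatives is either manipulable or dictatorial. For set-valued rules, Brandt and Lederer (2023) obtained a positive counterpart: pairwiseness, homogeneity, set non-imposition, and Fishburn-strategyproofness characterize the top cycle. We give a short, self-contained proof of this theorem and of their companion characterization of robust dominant set rules, both under the original hypotheses. The hard step is to show that the entire top cycle is always chosen. We settle it by one extremal argument that changes a single majority margin at a time and treats top cycles of all sizes alike.

## 1 Introduction

The theorem of Gibbard (1973) and Satterthwaite (1975) concerns rules that always name a single winner. When sets of winners are allowed, the existence of reasonable strategyproof rules depends on how voters compare sets. Under the cautious comparison named after Fishburn (1972), such rules exist. One is the *top cycle* (Good, 1971; Smith, 1973), which selects the smallest non-empty set whose members beat all other alternatives in majority comparisons.

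Brandt and Lederer (2023), henceforth BL, proved two converses for homogeneous rules that depend only on majority margins. If such a rule is strategyproof, neutral, and non-imposing, it is a robust dominant set rule. If it is strategyproof and can return every non-empty set, it is the top cycle.

Most of their proof is devoted to showing that no member of the top cycle is left unchosen. They treat top cycles of size at most three separately. For larger ones, they transform a minimal counterexample into a graph with prescribed margins. They then consider all relabelings of its top cycle and compare them in two inductions, which compensate for the absence of neutrality.

This paper replaces that part of the proof. In a minimal counterexample, exactly one member of the top cycle is unchosen. We confine this alternative to a set that we shrink by one element at a time, while a fixed alternative is made to beat each discarded element. In the end, only the unchosen alternative keeps the fixed one from being a Condorcet winner, which strategyproofness rules out. We also shorten several of the surrounding steps.

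## 2 Related Work

Strategyproofness under Fishburn's extension goes back to Gärdenfors (1979). The top cycle was known to satisfy it before the characterization (see, e.g., Brandt and Brill, 2011). Brandt (2015) studied invariance under the weakening of unchosen alternatives, and Lemma 3 below contains weak forms of this property.

The closest work is that of BL, and we know of no other proof of their theorems. We keep their overall plan, which leads from strong Condorcet-consistency to containment of the top cycle, and from there to dominance and robustness. The following ideas are also theirs:

- adding two opposed voters to derive restrictions on the effect of changing margins;
- forcing an alternative to be chosen by making it the only obstacle to a Condorcet winner;
- passing to a counterexample with a smallest top cycle, in which only one member is unchosen.

Lemma 1, the first step of Lemma 6, and the proof that robust dominant set rules are strategyproof follow their arguments closely.

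The main new ingredient is the chain argument in Steps 2 and 3 of Lemma 5. Remark 1 compares the two proofs in more detail. No result of BL is assumed, and we spell out the construction of McGarvey (1953) where we need it.

## 3 Preliminaries

Let $A$ be a finite, non-empty set of alternatives. A *profile* $R$ assigns a strict linear order $\succ_i$ on $A$ to each voter $i$ of a finite, non-empty electorate $N\subseteq\mathbb N$. The electorate may vary. The *majority margins* of $R$ are

$$g_R(x,y)=|\{i\in N: x\succ_i y\}|-|\{i\in N: y\succ_i x\}|.$$

We say that $x$ *beats* $y$ if $g_R(x,y)>0$. A *Condorcet winner* beats all other alternatives. A non-empty set is *dominant* if each of its members beats each non-member. Any two dominant sets $X,Y$ are nested, since elements of $X\setminus Y$ and $Y\setminus X$ would have to beat each other. For any relation $\succ$, we write $X\succ Y$ if $x\succ y$ for all $x\in X$ and $y\in Y$.

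### Social Choice Correspondences

A *social choice correspondence* (SCC) $f$ assigns a non-empty *choice set* $f(R)\subseteq A$ to every profile $R$. The *top cycle* $\mathit{TC}$ assigns the smallest dominant set. An SCC $f$ is

- *pairwise* if $g_R=g_{R'}$ implies $f(R)=f(R')$;
- *homogeneous* if replacing a profile by $k\ge1$ copies of it never changes the choice set;
- *neutral* if permuting the alternatives in a profile permutes the choice set in the same way;
- *non-imposing* if its range contains all singletons;
- *set non-imposing* if its range contains all non-empty subsets of $A$;
- *strongly Condorcet-consistent* if $f(R)=\{x\}$ holds exactly when $x$ is the Condorcet winner of $R$.

### Fishburn's Extension and Strategyproofness

For distinct non-empty sets $X,Y\subseteq A$, let

$$Y\succ_i^F X\quad\text{iff}\quad Y\setminus X\succ_i X\ \text{ and }\ Y\succ_i X\setminus Y.$$

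Equivalently, voter $i$ ranks the three *blocks* $Y\setminus X$, $X\cap Y$, $X\setminus Y$ in this order. Blocks may be empty, and the positions of alternatives outside $X\cup Y$ do not matter.

An SCC $f$ is *strategyproof* if $f(R')\succ_i^F f(R)$ never holds for profiles $R,R'$ on the same electorate that differ only in the order of voter $i$. Here $\succ_i$ is that voter's order in $R$.

## 4 Results

A *dominant set rule* is an SCC whose choice sets are always dominant. It is *robust* if $f(R')\subseteq f(R)$ whenever $f(R)$ is dominant in $R'$. The first theorem describes the neutral case.

**Theorem 1 (Brandt and Lederer).** *A pairwise, homogeneous, neutral, and non-imposing SCC is strategyproof if and only if it is a robust dominant set rule.*

The complete proof is in the appendix. Its central step (Lemma 5) runs as follows.

Take a counterexample to $\mathit{TC}(R)\subseteq f(R)$ whose top cycle $T$ is as small as possible. Exactly one member of $T$ is unchosen, and we call it *missing*. Suppose that a chosen member of $T$ gains against another member while the top cycle stays $T$. Then some member is still missing: either the same one as before, or one of the two involved.

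We can therefore erase majorities until $T$ consists of a missing alternative $a_1$ and a set $M$ of pairwise tied alternatives. We then move the members of $M$ one by one onto a path $a_1,\dots,a_j$, always keeping the missing alternative in $M\cup\{a_j\}$. Along the way, $a_1$ is made to beat the later members of the path. Eventually, the last member of $M$ is missing and $a_1$ beats everything else. Lowering the missing alternative now makes $a_1$ a Condorcet winner without changing the choice set. This contradicts strong Condorcet-consistency, which follows from the axioms.

The next lemma leads from robust dominant set rules to the top cycle.

**Lemma 1.** *An SCC is a set non-imposing, robust dominant set rule if and only if it is $\mathit{TC}$.*

*Proof.* The top cycle is robust because it is contained in every dominant set. It returns $X$ when two voters both rank $X$ above $A\setminus X$ and order $X$ in opposite ways.

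Conversely, let $f$ have the stated properties. Given $R$, choose $R'$ with $f(R')=\mathit{TC}(R)$. This set is dominant in $R$, so robustness gives $f(R)\subseteq\mathit{TC}(R)$. Equality holds because $f(R)$ is dominant. ∎

Neutrality is needed in Theorem 1 only to obtain strong Condorcet-consistency, and set non-imposition serves the same purpose. This yields the main theorem.

**Theorem 2 (Brandt and Lederer).** *An SCC is pairwise, homogeneous, set non-imposing, and strategyproof if and only if it is the top cycle.*

We close this section with three remarks.

**Remark 1 (Comparison with the original proof).** The table matches our lemmas with those in the arXiv version of BL.

| Task | BL | This paper |
|---|---|---|
| Structure of the top cycle | Lemmas 2 and 3: existence of Hamiltonian cycles, analysis of connectors | Lemma 2: a shortest path |
| Effect of changing margins | Lemma 4: four derived axioms | Lemma 3: two elementary moves |
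| Forcing an alternative to be chosen | Lemma 5 | Lemma 4, a special case |
| The top cycle is chosen | Lemmas 7–11: small cases, simultaneous swaps, a normal form, inductions over relabelings | Lemma 5: a longest chain |
| Dominance and robustness | Lemma 6, which first shows that only the signs of margins matter | Lemma 6, without that step |
| Strong Condorcet-consistency | Lemmas 12 and 13 | Lemma 7: one monotonicity property |

**Remark 2 (Two kinds of manipulation suffice).** In the necessity proofs, strategyproofness enters only through Lemma 3. Both theorems thus remain true if a manipulator may only swap two adjacent alternatives or move her first alternative to the last position.

**Remark 3 (The role of homogeneity).** Lemma 5 and the first step of Lemma 6 do not use homogeneity. Hence every pairwise, strategyproof, and strongly Condorcet-consistent SCC returns a dominant set whenever the number of voters is even.

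## A Omitted Proofs

After fixing notation (A.1), we record a fact about the top cycle (A.2) and the consequences of strategyproofness that we need (A.3). The main argument is in A.4, and the theorems are derived in A.5.

### A.1 Notation

A *graph* is a function $g:A\times A\to\mathbb Z$ with $g(x,y)=-g(y,x)$. For distinct $x,y$, we write:

- $x\succ y$ if $g(x,y)>0$, and say that $x$ *beats* $y$;
- $x\succsim y$ if $g(x,y)\ge0$, and say that there is an *arc* from $x$ to $y$.

The two alternatives are *tied* if $g(x,y)=0$. We say that $x$ *reaches* $y$ if a path of arcs, possibly of length zero, leads from $x$ to $y$. Condorcet winners, dominant sets, and $\mathit{TC}(g)$ are defined as for profiles. We write $g-x$ for the restriction of $g$ to $A\setminus\{x\}$.

We use two operations. To *reinforce $a$ against $b$* is to raise $g(a,b)$ by one and lower $g(b,a)$ by one. If $b$ beats $a$ beforehand, this deletes no arc. To *push down $x$* is to reinforce every other alternative once against $x$.

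For every graph $g$, there is a profile $R$ with $g_R=2g$ (McGarvey, 1953). Indeed, two opposite orders give the zero graph, and adding the two orders $a,b,c_1,\dots,c_r$ and $c_r,\dots,c_1,a,b$ raises the margin of $a$ over $b$ by two without affecting other pairs.

A pairwise SCC $f$ therefore induces a function $F$ on all graphs:

$$F(g)=f(R)\quad\text{for any }R\text{ with }g_R=2g.$$

If $f$ is also homogeneous, then

$$f(R)=F(g_R)\qquad\text{and}\qquad F(kg)=F(g)\ \text{ for all integers }k\ge1. \tag{1}$$

### A.2 Structure of the Top Cycle

Recall that $\mathit{TC}(g)$ consists of the alternatives that reach all alternatives. To see this, note that the alternatives reaching a given $y$ form a dominant set, which must contain $\mathit{TC}(g)$. Conversely, no arc enters $\mathit{TC}(g)$ from outside. In particular, a dominant set whose members reach each other is the top cycle.

**Lemma 2.** *If $x,y\in\mathit{TC}(g)$ are distinct, then $y\in\mathit{TC}(g-x)$ or $x\in\mathit{TC}(g-y)$.*

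*Proof.* This is clear if $A=\{x,y\}$. Otherwise, choose $c\in\mathit{TC}(g-x-y)$ and a shortest path in $g$ from $\{x,y\}$ to $c$. By symmetry, assume that it starts at $y$. It then avoids $x$. So in $g-x$, the alternative $y$ reaches $c$, and through $c$ all remaining alternatives. ∎

### A.3 Implications of Strategyproofness

In Lemmas 3–7, $f$ is a pairwise and strategyproof SCC, and $F$ is the function it induces.

**Lemma 3.** *Pushing down an alternative outside $F(g)$ does not change the choice set. Moreover, if reinforcing $a$ against $b$ changes the choice set from $X=F(g)$ to $Y\ne X$, then:*

*(i) at least one of $a,b$ belongs to $X$;*

*(ii) if $a,b\in X$, then $a\in Y$ and $b\notin Y$;*

*(iii) if $a\in X$ and $b\notin X$, then $a\notin Y$, $b\in Y$, and $|X|\ge2$.*

*Proof.* Suppose that one of the two operations changes the choice set from $X=F(g)$ to $Y\neq X$. Call an order *favorable* if it ranks the blocks $Y\setminus X$, $X\cap Y$, $X\setminus Y$ in this order. To a profile with margins $2g$, we may add a voter with any favorable order and a voter with the opposite order. The margins do not change, so the choice set is still $X$. The first new voter prefers $Y$ to $X$, and must therefore be unable to carry out the operation by changing her report.

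If $x\notin X$, some favorable order ranks $x$ first. Moving $x$ to the last position carries out the push-down of $x$. This proves the first assertion.

A voter who ranks $b$ immediately above $a$ can reinforce $a$ against $b$ by swapping them. A favorable order of this kind exists in each of the following situations, so none of them can occur:

1. $a$ or $b$ lies outside $X\cup Y$;
2. $a$ and $b$ lie in the same block;
3. the block of $b$ precedes that of $a$, with no non-empty block between them.

If $a,b\notin X$, we are in situation 1 or 2, which proves (i). If $a,b\in X$, avoiding situations 2 and 3 requires $a\in X\cap Y$ and $b\in X\setminus Y$, which proves (ii). If $a\in X$ and $b\notin X$, avoiding situation 1 requires $b\in Y\setminus X$. Avoiding situation 3 then requires $a\in X\setminus Y$ and $X\cap Y\ne\emptyset$, which proves (iii). ∎

### A.4 Consequences of Strong Condorcet-Consistency

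In this subsection, we assume in addition that $f$ is strongly Condorcet-consistent. Thus $F(g)=\{x\}$ exactly when $x$ is the Condorcet winner of $g$.

**Lemma 4.** *If $x\notin F(g)$ and some $v\neq x$ beats every alternative in $A\setminus\{x,v\}$, then $v$ is the Condorcet winner of $g$.*

*Proof.* Push down $x$ until $v$ beats it. Then $v$ is the Condorcet winner, so the choice set is $\{v\}$. By Lemma 3, also $F(g)=\{v\}$. Hence $v$ is the Condorcet winner of $g$. ∎

The next lemma is the core of the proof.

**Lemma 5.** *$\mathit{TC}(g)\subseteq F(g)$ for every graph $g$.*

*Proof.* Suppose not. Among the top cycles of all counterexamples, let $T$ be one of minimum size. Since Condorcet winners are chosen, $|T|\ge2$. Call a graph $g$ *bad* if $\mathit{TC}(g)=T$ and $T\not\subseteq F(g)$.

**Step 1: In a bad graph, exactly one member of $T$ is unchosen.**

Suppose that $g$ is bad and that $x,y\in T\setminus F(g)$ are distinct. By Lemma 2, we may assume that $y\in\mathit{TC}(g-x)$. Push down $x$ until all other alternatives beat it. By Lemma 3, $y$ is still unchosen. The top cycle is now $\mathit{TC}(g-x)$. It contains $y$, and it lies within $T\setminus\{x\}$ because this set is dominant in $g-x$. This contradicts the minimality of $T$.

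We call the unchosen member of $T$ the *missing* alternative of a bad graph. The rest of the proof uses only the following two facts about a bad graph with missing alternative $x$.

> **(P)** Suppose that we reinforce $a\in T\setminus\{x\}$ against $b\in T\setminus\{a\}$ and that the top cycle remains $T$. Then the new graph is bad. Its missing alternative is $x$ or $b$ if $b\ne x$, and it is $x$ or $a$ if $b=x$.
>
> **(Q)** Every $v\in T\setminus\{x\}$ receives an arc from some member of $T\setminus\{x,v\}$.

Fact (P) follows from Lemma 3(ii) and (iii), because all of $T\setminus\{x\}$ is chosen. If (Q) failed for $v$, then $v$ would beat all of $A\setminus\{x,v\}$, as $T$ is dominant. By Lemma 4, $v$ would be a Condorcet winner, contrary to $|T|\ge2$.

**Step 2: Some bad graph has a chain.**

A *chain* of a bad graph is a sequence $a_1,\dots,a_j$ of $j\geq1$ distinct members of $T$ such that, with $M=T\setminus\{a_1,\dots,a_j\}$:

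- **(C1)** the members of $M$ are pairwise tied, $M\succsim a_1$, and $a_1\succsim\dots\succsim a_j\succsim c$ for some $c\in M$;
- **(C2)** $M\succ a_i$ for $1\le i<j$, and $a_1\succ a_i$ for $1<i<j$;
- **(C3)** the missing alternative lies in $M\cup\{a_j\}$.

Choose a bad graph that minimizes $\sum_{a,b\in T}|g(a,b)|$, and let $x$ be its missing alternative. Suppose that some $b\in T$ beats some $a\in T\setminus\{x\}$. Reinforcing $a$ against $b$ deletes no arc and keeps $T$ dominant, so the top cycle remains $T$. By (P), we obtain a bad graph with a smaller sum, which is impossible.

Hence the members of $M=T\setminus\{x\}$ are pairwise tied, and $M\succsim x$. Also, $x$ has an arc into $M$, since otherwise $M$ would be dominant. Thus $a_1=x$ is a chain of length one.

**Step 3: Deriving the contradiction.**

Among all bad graphs and their chains, take a longest chain $a_1,\dots,a_j$, and write $t=a_j$. We modify its graph in two phases.

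*Phase 1.* As long as $t$ has arcs to two members of $M$, pick one of the two that is not missing and reinforce it against $t$. Afterwards, $t$ has an arc to exactly one member of $M$, which we call $c$.

*Phase 2.* Perform the following moves as long as one of them applies.

- (a) If $t$ is missing, use (Q) to find $b\in T\setminus\{t,c\}$ with $b\succsim c$. By (C2), $b\in M$. Reinforce $c$ against $b$.
- (b) If $t$ is not missing, $j\ge2$, and $t\succsim a_1$, reinforce $a_1$ against $t$.

We check by induction that, after every move, the graph is bad and satisfies (C2) and (C3).

- *The top cycle remains $T$.* Only margins within $T$ change, so $T$ stays dominant. Moreover, there is always a cycle through all of $T$: follow $a_1,\dots,a_j$, take an arc from $t$ into $M$, visit the rest of $M$ in any order, and return to $a_1$. In Phase 2, this cycle enters $M$ at $c$, so move (a) does not destroy it.
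- *Condition (C2) persists.* Every move involves $t$ or two members of $M$, so it affects no pair in (C2).
- *The graph stays bad and (C3) persists.* The reinforced alternative is never missing; for move (b), this follows from (C3). Hence (P) applies. In Phase 1 and in move (a), both alternatives involved lie in $M\cup\{t\}$, so the missing alternative stays in this set. In move (b), $t$ is not missing beforehand, so the missing alternative stays the same or becomes $t$.

Both phases terminate. Each move lowers a non-negative margin among $g(t,a)$ for $a\in M$, $g(b,c)$ for $b\in M\setminus\{c\}$, and $g(t,a_1)$, and no move raises any of these.

In the final graph, neither (a) nor (b) applies. So the missing alternative lies in $M$, and

$$M\setminus\{c\}\succ a_i\ \text{ for }1\le i\le j,\qquad a_1\succ a_i\ \text{ for }1<i\le j. \tag{2}$$

Furthermore, $t\succsim c\succsim M\setminus\{c\}\succsim a_1$, and the members of $M\setminus\{c\}$ are still pairwise tied.

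If $M\ne\{c\}$, these properties say that $a_1,\dots,a_j,c$ is a chain, contradicting the maximality of $j$. If $M=\{c\}$, then $c$ is missing, and by (2), $a_1$ beats every member of $T\setminus\{c,a_1\}$. This contradicts (Q). ∎

Dominance and robustness now follow quickly.

**Lemma 6.** *$F(g)$ is dominant in $g$ for every graph $g$. If $f$ is homogeneous, then $f$ is a robust dominant set rule.*

*Proof.* **Step 1: Dominance.**

Suppose that $b\succsim a$ for some $a\in F(g)$ and $b\notin F(g)$. By Lemma 5, $b\notin\mathit{TC}(g)$, and hence $a\notin\mathit{TC}(g)$. Choose $t\in\mathit{TC}(g)$, so that $t\succ a$, and reinforce $a$ against $t$ until the two are tied.

No arc is deleted, so $t$ stays in the top cycle and, by Lemma 5, stays chosen. By Lemma 3(ii), the choice set therefore never changes. But in the end $b\succsim a\succsim t$, so the unchosen alternative $b$ is in the top cycle. This contradicts Lemma 5.

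**Step 2: Robustness.**

Let $f$ be homogeneous. By (1), it suffices to argue about graphs. Suppose that $X=F(g)$ is dominant in $h$ but $F(h)\not\subseteq X$. Dominant sets are nested, so $X\subsetneq F(h)$. Replacing $h$ by a multiple, we may assume that $h(x,y)\ge g(x,y)$ for all $x\in X$ and $y\notin X$.

In each of $g$ and $h$, as long as some $b\in X$ beats some $a\in X$, reinforce $a$ against $b$. If such a step changed the choice set, Lemma 3(ii) would leave $a$ chosen and $b$ unchosen although $b\succsim a$, contrary to Step 1. We may thus assume that the members of $X$ are pairwise tied in both graphs.

Now $g$ can be turned into $h$ by reinforcing non-members of $X$ against each other and reinforcing members against non-members. By Lemma 3(i), steps of the first kind preserve the choice set $X$. If a step of the second kind changed it, Lemma 3(iii) would produce an unchosen $a\in X$ that beats a chosen $b\notin X$, again contrary to Step 1. Hence $F(h)=X$, a contradiction. ∎

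### A.5 Proofs of the Main Results

It remains to derive strong Condorcet-consistency from the hypotheses of either theorem.

**Lemma 7.** *Let $f$ be pairwise, strategyproof, and homogeneous. If $f$ is neutral and non-imposing, or if it is set non-imposing, then it is strongly Condorcet-consistent.*

*Proof.* By (1), it suffices to prove the claim for $F$, which has the same range as $f$. We first observe that

$$F(g)=\{x\}\ \text{ and }\ h(x,z)\ge g(x,z)\text{ for all }z\quad\Longrightarrow\quad F(h)=\{x\}. \tag{3}$$

Indeed, $h$ arises from $g$ by reinforcing $x$ against other alternatives and reinforcing other alternatives against each other. By Lemma 3(iii) and (i), neither kind of step changes the choice set $\{x\}$.

Let $x$ be the Condorcet winner of $h$. Under either hypothesis, $F(g)=\{x\}$ for some $g$. For large $k$, (3) applies to $g$ and $kh$, so $F(h)=F(kh)=\{x\}$.

Conversely, suppose that $F(g)=\{x\}$ although $g(x,y)\le0$ for some $y\ne x$. Let $K$ be a positive integer that exceeds all margins of $g$.

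If $f$ is neutral, let $h$ be the graph in which $x$ and $y$ beat every alternative outside $\{x,y\}$ by $K$ and all other pairs are tied. By (3), $F(h)=\{x\}$. But exchanging $x$ and $y$ leaves $h$ unchanged, so this contradicts neutrality.

If $f$ is set non-imposing, choose $h$ with $F(h)=\{x,y\}$. By pushing down the other alternatives (Lemma 3), we may assume that $x$ and $y$ beat each of them by at least $K$. If $h(x,y)\ge0$, then $F(h)=\{x\}$ by (3). Otherwise $y$ is the Condorcet winner, and $F(h)=\{y\}$. Both cases contradict $F(h)=\{x,y\}$. ∎

**Proof of Theorem 1.** A strategyproof SCC with the stated properties is a robust dominant set rule by Lemmas 7 and 6.

Conversely, let $f$ be any robust dominant set rule. Suppose that voter $i$ deviates from $R$ to $R'$ and that $Y\succ_i^F X$, where $X=f(R)$ and $Y=f(R')$. Whenever $y\succ_i x$, the deviation cannot help $y$ against $x$, so $g_{R'}(x,y)\ge g_R(x,y)$.

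First assume that $Y\not\subseteq X$. For all $x\in X$ and $y\in Y\setminus X$, we have $y\succ_i x$ and hence $g_{R'}(x,y)\ge g_R(x,y)>0$. Since $Y$ is dominant in $R'$, it follows that $X\subseteq Y$, and then that $X$ is dominant in $R'$. Robustness gives $Y\subseteq X$, a contradiction.

Otherwise, $Y\subsetneq X$. For all $y\in Y$ and $x\in X\setminus Y$, we have $y\succ_i x$ and hence $g_R(x,y)\le g_{R'}(x,y)<0$. Since $X$ is dominant in $R$, so is $Y$. Robustness gives $X\subseteq Y$, again a contradiction. ∎

**Proof of Theorem 2.** The top cycle depends only on the signs of the margins, so it is pairwise and homogeneous. By Lemma 1, it is a set non-imposing, robust dominant set rule. It is strategyproof because, as just shown, every robust dominant set rule is.

Conversely, an SCC with the four properties is strongly Condorcet-consistent by Lemma 7, and thus a robust dominant set rule by Lemma 6. By Lemma 1, it is the top cycle. ∎
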